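\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}

\begin{document}
\title[Two-phase asymptotics for a cubic NLS system]
{A short proof of the two-phase asymptotics\\
for a system of cubic nonlinear Schr\"odinger equations\\
in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear Schr\"odinger system, Long-range scattering, Limit ODE system, Truncation}
\subjclass[2020]{Primary 35Q55, Secondary 35B40}

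\begin{abstract}
Masaki, Segata and Uriya found a system of two cubic Schr\"odinger equations
on the line whose small solutions carry two different logarithmic phases in the
second component. We give a short proof of their theorem, and correct three
slips in its statement. The nonlinearity is truncated so that its Lipschitz
constant is small. Every solution of the truncated equation then follows a
family of solutions of an ODE, and the explicit solution of the limit ODE shows
that the truncation is never reached. The proof uses no bootstrap argument and
no conserved quantity. It applies to every gauge-invariant cubic system for
which the origin is a stable equilibrium of the limit ODE.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns small solutions of the Cauchy problem
\begin{equation}\label{E:sys}
\left\{
\begin{aligned}
&i\pt_t u_1+\tfrac12\pt_x^2u_1=3\la_1|u_1|^2u_1, &&t\in\R,\ x\in\R,\\
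&i\pt_t u_2+\tfrac12\pt_x^2u_2=\la_6(2|u_1|^2u_2+u_1^2\ol{u_2}), &&t\in\R,\ x\in\R,\\
&u_1(0,x)=u_{1,0}(x),\quad u_2(0,x)=u_{2,0}(x), &&x\in\R,
\end{aligned}
\right.
\end{equation}
where the real constants $\la_1,\la_6$ satisfy
\begin{equation}\label{E:cond}
(\la_6-\la_1)(\la_6-3\la_1)>0.
\end{equation}
We write $u=(u_1,u_2)$ and denote the nonlinearity by $F(u)$. Dropping the
dispersion gives the \emph{limit ODE system}
\begin{equation}\label{E:ode}
i\frac{dA}{ds}=F(A).
\end{equation}
The main theorem of Masaki, Segata and Uriya \cite[Theorem 1.1]{MSU} states that
small solutions of \eqref{E:sys} decay at the free rate, and that the profile of
$u_2$ is a sum of two terms with different logarithmic phases. Our purpose is to
prove this in a simpler way.

Let us recall the earlier arguments. For the single cubic equation, the
logarithmic phase correction was obtained by Ozawa \cite{O} for the final value
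problem and by Hayashi and Naumkin \cite{HN} for the Cauchy problem. Other proofs
are given in \cite{LS,KP,IT}. For the Cauchy problem, these proofs close a
bootstrap between a weighted energy estimate and a pointwise bound. The pointwise
bound comes from the conservation of $|A|$ by the limit ODE.

For systems, Katayama and Sakoda \cite{KS} describe small solutions by solutions
of the limit ODE when a positive Hermitian form controls that ODE. Masaki
\cite{Ma} and Masaki, Segata and Uriya \cite{MSU2} run the bootstrap with quartic
and non-polynomial conserved quantities, respectively. These criteria do not
cover \eqref{E:sys} when $\la_6\ne0$.

The proof in \cite{MSU} is adapted to \eqref{E:sys}. It closes a bootstrap in
four norms, with a logarithmic loss for $u_2$, by means of approximately
conserved quadratic expressions. It then extracts the modulus and the phase of
the first profile, and finally removes the loss by diagonalizing a perturbed
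linear system for the second. The closest later work is that of Kita, Masaki,
Segata and Uriya \cite{KMSU}, on \eqref{E:sys} with the inequality
\eqref{E:cond} reversed. They take the behavior of $u_1$ from \cite{HN}, and
treat $u_2$ by a further continuity argument and a diagonalization.

In these works the global bound comes first and the asymptotic profile second.
We reverse the order. After a truncation of the nonlinearity, the profile can be
constructed with no pointwise bound at hand. The pointwise bound is then read
off from the profile. Both components are treated at once, and \eqref{E:ode} has
to be analyzed only in its exact, unperturbed form.

\subsection{Main results}
Let $U(t)=e^{it\pt_x^2/2}$ and $\langle x\rangle=(1+x^2)^{1/2}$. We set
$\|f\|_{H^{0,1}}=\|\langle x\rangle f\|_{L^2}$ and $\Sigma=H^1(\R)\cap H^{0,1}(\R)$,
with the sum of the two norms. Put
\[
\la_c=\sqrt{3(\la_6-\la_1)(\la_6-3\la_1)},\qquad
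(p,q)=(\la_6,\ 3\la_1-2\la_6+\la_c).
\]
This pair vanishes only when $\la_6=0>\la_1$. In that case we put $(p,q)=(1,0)$
instead.

\begin{theorem}\label{T:main}
Assume \eqref{E:cond} and let $0<\gamma<1/8$. There is $\eps_0>0$ with the
following property. If $\eps:=\|u_{1,0}\|_\Sigma+\|u_{2,0}\|_\Sigma\le\eps_0$,
then \eqref{E:sys} has a unique global solution with $u_j\in C(\R;\Sigma)$, and
\begin{equation}\label{E:bounds}
\|U(-t)u_j(t)\|_{H^{0,1}}\lesssim\eps\langle t\rangle^{\gamma},\qquad
\|u_j(t)\|_{L^\infty}\lesssim\eps\langle t\rangle^{-\frac12}
\end{equation}
for $t\in\R$ and $j=1,2$. Moreover, there are $W_1,W_2\in L^\infty(\R)$ such that
\begin{align}
u_1(t)&=t^{-\frac12}e^{\frac{ix^2}{2t}-i\frac\pi4}
\Big[W_1e^{-3i\la_1|W_1|^2\log t}\Big]\Big(\frac xt\Big)
+O(\eps t^{-\frac34+\gamma}),\label{E:as1}\\
u_2(t)&=t^{-\frac12}e^{\frac{ix^2}{2t}-i\frac\pi4}
\Big[p\,\frac{W_1^2}{|W_1|^2}W_2\,e^{i(-3\la_1-\la_c)|W_1|^2\log t}\label{E:as2}\\
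&\hspace{30mm}+q\,\ol{W_2}\,e^{i(-3\la_1+\la_c)|W_1|^2\log t}\Big]\Big(\frac xt\Big)
+O(\eps t^{-\frac34+\gamma})\notag
\end{align}
in $L^\infty(\R)$ as $t\to\infty$, where $W_1^2/|W_1|^2:=1$ on $\{W_1=0\}$.
Formulas of the same form hold for $\ol{u_j(-t)}$, and they describe the
solution for large negative times.
\end{theorem}

\begin{remark}
Theorem \ref{T:main} is \cite[Theorem 1.1]{MSU} with slightly better exponents.
There, $u_1$ and $u_2$ have exponents $\gamma$ and $\delta$ with
$0<\gamma<\delta<1/100$. We have also changed the statement printed in the arXiv
version in three places where it cannot hold literally.
\begin{enumerate}
\item The weighted bound is printed for $u_j(t)$ rather than $U(-t)u_j(t)$. If
$u_{1,0}=0\ne u_{2,0}$, then $u_2$ is a free solution and
$\|xu_2(t)\|_{L^2}=\|(x-it\pt_x)u_{2,0}\|_{L^2}$ grows linearly. The norm in
\eqref{E:bounds} is the one estimated in the proof in \cite{MSU}.
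\item The profile of $u_2$ is printed with a factor $\mathbf 1_{\{W_1\neq0\}}$.
In the same example $W_1=0$, so this factor would force a nonzero free solution
to be $o(t^{-1/2})$ in $L^\infty$, which is false. The profile must be kept on
$\{W_1=0\}$, as it is in \cite{KMSU}.
\item If $\la_6=0>\la_1$, both printed coefficients vanish, although $u_2$ is
again a free solution. This is the reason for the exceptional choice of $(p,q)$.
\end{enumerate}
Outside case (3), the profile in \eqref{E:as2} is exactly the printed one on
$\{W_1\ne0\}$.
\end{remark}

The same proof gives a general criterion.

\begin{theorem}\label{T:gen}
Let $F:\C^N\to\C^N$ be a polynomial in $(z,\ol z)$ such that
\begin{equation}\label{E:gauge}
F(\zeta z)=|\zeta|^2\zeta F(z)\qquad(\zeta\in\C,\ z\in\C^N).
\end{equation}
Suppose that, for some $K\ge1$, every solution of \eqref{E:ode} exists for all
$s\ge0$ and satisfies
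\begin{equation}\label{E:stable}
|A(s)|\le K|A(0)|\qquad(s\ge0).
\end{equation}
Let $0<\gamma<1/8$. If $\eps=\|u(0)\|_\Sigma$ is small enough, then
$i\pt_tu+\frac12\pt_x^2u=F(u)$ has a unique solution in $C([0,\infty);\Sigma)$.
It obeys \eqref{E:bounds} for $t\ge0$, and there are solutions $A(\cdot,\xi)$ of
\eqref{E:ode}, with $A(0,\cdot)$ bounded and continuous, such that
\begin{equation}\label{E:asgen}
\Big\|u(t,x)-t^{-\frac12}e^{\frac{ix^2}{2t}-i\frac\pi4}A\Big(\log t,\frac xt\Big)\Big\|_{L^\infty_x}
\lesssim\eps t^{-\frac34+\gamma}\qquad(t\ge1).
\end{equation}
\end{theorem}

\begin{remark}
The individual tools below are known. The change of unknown and the estimate in
Lemma \ref{L:free} belong to the method of \cite{HN}, and the explicit profile in
Lemma \ref{L:ode} is that of \cite{MSU}. Truncation to a small Lipschitz constant
is the usual first step in center manifold theory \cite{Carr}. Identity
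\eqref{E:pull} is Alekseev's nonlinear variation of constants formula \cite{Al}.
Comparison with exact solutions of the limit ODE, once a global bound is known,
appears in \cite{KS,Ma,MSU2}. For wave equations, Keir \cite{Keir} obtains global
existence when the asymptotic system has bounded solutions that are also stable
under rapidly decaying perturbations. What we have not seen before is the use of
the comparison, through Proposition \ref{P:key}, to produce the global bound.
\end{remark}

Section 2 contains the proof of Theorem \ref{T:main}. In Section 3 we observe
that it also proves Theorem \ref{T:gen}.

\section{Proof of Theorem \ref{T:main}}

Norms of vector-valued functions are taken with the Euclidean norm of $\C^2$.
Smoothness and derivatives of maps on $\C^2$ are meant in the real sense. We use
the unitary Fourier transform $\F$ and the norm
$\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|f'\|_{L^2}^2$. Thus
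$\|\F f\|_{H^1}=\|f\|_{H^{0,1}}$, the group $U(t)$ is isometric on $H^1$, and
$\|f\|_{L^\infty}\le\|f\|_{H^1}$. Implicit constants depend only on $F$ and
$\gamma$. We begin with two standard facts.

\begin{lemma}\label{L:free}
For $f\in H^1$ and $\tau\in\R$,
$\|U(\tau)f-f\|_{L^\infty}\le|\tau|^{\frac14}\|f'\|_{L^2}$.
\end{lemma}

\begin{proof}
We have $|e^{-i\tau\eta^2/2}-1|\le\min(|\tau|\eta^2/2,\,2)$. By Fourier inversion
and the Cauchy--Schwarz inequality, the square of the left side is at most
\[
\frac{\|f'\|_{L^2}^2}{2\pi}\int_\R\min\Big(\frac{\tau^2\eta^2}4,\frac4{\eta^2}\Big)d\eta
=\frac8{3\pi}|\tau|^{\frac12}\|f'\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{lemma}[Local theory]\label{L:local}
For small $\eps$, \eqref{E:sys} has a unique maximal forward solution
$u\in C([0,T);\Sigma)$, with $T>1$ and $\sup_{0\le t\le1}\|u(t)\|_\Sigma\lesssim\eps$.
If $\|u(t)\|_{L^\infty}$ is bounded on $[0,T)$, then $T=\infty$.
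\end{lemma}

\begin{proof}
Since $xU(t)=U(t)(x-it\pt_x)$, the group $U(t)$ is strongly continuous on
$\Sigma$. The cubic map $F:\Sigma\to\Sigma$ has Lipschitz constant $O(\rho^2)$ on
the ball of radius $\rho$. The contraction principle for Duhamel's formula gives
the first assertion, and shows that $\|u(t)\|_\Sigma$ is unbounded if $T<\infty$.
The second assertion follows from
$\|F(f)\|_\Sigma\lesssim\|f\|_{L^\infty}^2\|f\|_\Sigma$ and Gronwall's inequality.
\end{proof}

For $1\le t<T$ let $w(t)=\F U(-t)u(t)$. The explicit kernel of $U(t)$ gives, for
every $f\in H^1$,
\begin{equation}\label{E:dollard}
(U(t)\F^{-1}f)(x)=t^{-\frac12}e^{\frac{ix^2}{2t}-i\frac\pi4}\,\big(U(-1/t)f\big)\Big(\frac xt\Big).
\end{equation}
We have $i\pt_tw=\F U(-t)F(U(t)\F^{-1}w)$, and $F$ satisfies \eqref{E:gauge}.
Hence \eqref{E:dollard} shows that $w\in C^1([1,T);H^1)$ solves
\begin{equation}\label{E:w}
it\,\pt_tw=U(1/t)\,G\big(U(-1/t)w\big)
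\end{equation}
with $G=F$. For any smooth $G$ with $G(0)=0$, the right side of \eqref{E:w} is
continuous in $(t,w)$ and Lipschitz in $w$ on bounded subsets of $H^1$. So
\eqref{E:w} is an ordinary differential equation in $H^1$. Its solutions exist
locally, are unique, and continue as long as they stay bounded.

The next proposition is the heart of the proof. It requires no smallness of the
data and no algebraic structure of $G$.

\begin{proposition}\label{P:key}
Let $0<\gamma<1/8$, and let $G:\C^2\to\C^2$ be smooth, with $G(0)=0$ and
$|G(z)-G(z')|\le\gamma|z-z'|$ for all $z,z'$. Let $\Phi_s$ be the flow of
$i\,dA/ds=G(A)$. For every $\varphi\in H^1$, the solution of \eqref{E:w} with
$w(1)=\varphi$ exists for all $t\ge1$ and satisfies
\begin{equation}\label{E:energy}
\|w(t)\|_{H^1}\le t^\gamma\|\varphi\|_{H^1}.
\end{equation}
Moreover, there is a bounded continuous function $\psi:\R\to\C^2$ such that
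\begin{equation}\label{E:shadow}
\|U(-1/t)w(t)-\Phi_{\log t}(\psi)\|_{L^\infty}
\le\frac{t^{\gamma-\frac14}}{1-8\gamma}\|\varphi\|_{H^1}\qquad(t\ge1).
\end{equation}
\end{proposition}

\begin{proof}
The chain rule gives $\|G(f)\|_{H^1}\le\gamma\|f\|_{H^1}$, so that
$\|\pt_tw\|_{H^1}\le\gamma t^{-1}\|w\|_{H^1}$. Gronwall's inequality yields
\eqref{E:energy} and global existence.

Put $v=U(-1/t)w$ and write \eqref{E:w} as
\[
it\,\pt_tw=G(w)+R,\qquad R=\big(U(1/t)-1\big)G(v)+\big(G(v)-G(w)\big).
\]
By Lemma \ref{L:free} and \eqref{E:energy},
\begin{equation}\label{E:R}
\|v(t)-w(t)\|_{L^\infty}\le t^{\gamma-\frac14}\|\varphi\|_{H^1},\qquad
\|R(t)\|_{L^\infty}\le2\gamma t^{\gamma-\frac14}\|\varphi\|_{H^1}.
\end{equation}

Since $G$ is globally Lipschitz, $\Phi_s$ is defined for all $s\in\R$ and
$|D\Phi_s(z)|\le e^{\gamma|s|}$. The group law gives
$\pt_s\Phi_s(z)=D\Phi_s(z)[-iG(z)]$. Therefore, for fixed $t\ge1$ and at each
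point of $\R$,
\begin{equation}\label{E:pull}
\frac{d}{d\tau}\Phi_{\log(t/\tau)}(w(\tau))
=\frac1\tau D\Phi_{\log(t/\tau)}(w(\tau))[-iR(\tau)].
\end{equation}
For $\tau\ge t$ the right side is bounded by
$2\gamma t^{-\gamma}\tau^{2\gamma-5/4}\|\varphi\|_{H^1}$, which is integrable in
$\tau$ because $\gamma<1/8$. Taking $t=1$, we see that
$\psi:=\lim_{\tau\to\infty}\Phi_{-\log\tau}(w(\tau))$ exists as a uniform limit,
and is bounded and continuous. For general $t$, the function differentiated in
\eqref{E:pull} equals $w(t)$ at $\tau=t$ and tends to $\Phi_{\log t}(\psi)$ as
$\tau\to\infty$. Integration over $[t,\infty)$ gives
\[
\|w(t)-\Phi_{\log t}(\psi)\|_{L^\infty}
\le\frac{8\gamma}{1-8\gamma}\,t^{\gamma-\frac14}\|\varphi\|_{H^1}.
\]
Adding the first estimate in \eqref{E:R}, we obtain \eqref{E:shadow}.
\end{proof}

Next we solve the limit ODE system. This is the only place where \eqref{E:cond}
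is used.

\begin{lemma}\label{L:ode}
We have $p^2\ne q^2$. Given $\psi=(\psi_1,\psi_2)\in\C^2$, put
\[
W_1=\psi_1,\qquad E=\frac{W_1^2}{|W_1|^2}\quad(E=1\text{ if }W_1=0),\qquad
W_2=\frac{p\,\ol E\psi_2-q\,\ol{\psi_2}}{p^2-q^2}.
\]
Then the solution of \eqref{E:ode} with $A(0)=\psi$ is
\begin{equation}\label{E:explicit}
\begin{aligned}
A_1(s)&=W_1e^{-3i\la_1|W_1|^2s},\\
A_2(s)&=\Big(pEW_2e^{-i\la_c|W_1|^2s}+q\ol{W_2}e^{i\la_c|W_1|^2s}\Big)e^{-3i\la_1|W_1|^2s}.
\end{aligned}
\end{equation}
In particular, \eqref{E:stable} holds with $K=(|p|+|q|)/\big||p|-|q|\big|$.
\end{lemma}

\begin{proof}
Let $a=2\la_6-3\la_1$, so that $\la_c^2=a^2-\la_6^2$. For both definitions of
$(p,q)$ we have $(p,q)\neq(0,0)$ and
\begin{equation}\label{E:pq}
ap+\la_6q=\la_cp,\qquad aq+\la_6p=-\la_cq.
\end{equation}
If $q=\pm p$, these relations give $\la_c=a\pm\la_6=-\la_c$, contrary to
$\la_c>0$.

The formula for $A_1$ is clear. With $A_2=Be^{-3i\la_1|W_1|^2s}$, the second
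equation of \eqref{E:ode} becomes
\[
iB'=|W_1|^2\big(aB+\la_6E\ol B\big).
\]
Take $B=pEZ+q\ol Z$ with $Z=W_2e^{-i\la_c|W_1|^2s}$. Then $E\ol B=qEZ+p\ol Z$, and
by \eqref{E:pq} both sides equal $\la_c|W_1|^2(pEZ-q\ol Z)$. Finally,
$B(0)=pEW_2+q\ol{W_2}=\psi_2$ and $|W_2|\le|\psi_2|/\big||p|-|q|\big|$, which
gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $\chi\in C_c^\infty(\C^2)$ with $\chi(z)=1$ for $|z|\le1$, and set
\[
G(z)=\chi(z/r)F(z)=r^3(\chi F)(z/r).
\]
The Lipschitz constant of $G$ is $r^2$ times that of $\chi F$. We fix $r>0$ so
small that it is at most $\gamma$. Note that $G(z)=F(z)$ for $|z|\le r$.

Let $u$ be given by Lemma \ref{L:local}, let $w(t)=\F U(-t)u(t)$, and put
$\varphi=w(1)$, so that $\|\varphi\|_{H^1}\lesssim\eps$. Apply Proposition
\ref{P:key} to $G$ and $\varphi$. Denote the resulting global solution by
$\tilde w$, and put $\tilde v=U(-1/t)\tilde w$. Estimate \eqref{E:shadow} at
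$t=1$ shows that $\|\psi\|_{L^\infty}\lesssim\eps$.

Let $A(s,\xi)$ be the solution of the untruncated system \eqref{E:ode} with
$A(0,\xi)=\psi(\xi)$. By \eqref{E:stable}, $|A|\lesssim\eps$ for $s\ge0$. If
$\eps_0$ is small, then $|A|\le r$, so $A$ also solves the truncated ODE, that
is, $A(s,\xi)=\Phi_s(\psi(\xi))$. Now \eqref{E:shadow} gives
\begin{equation}\label{E:final}
\|\tilde v(t)-A(\log t)\|_{L^\infty}\lesssim\eps t^{\gamma-\frac14},
\qquad\text{and hence}\qquad
\|\tilde v(t)\|_{L^\infty}\lesssim\eps,
\end{equation}
for all $t\ge1$. Decreasing $\eps_0$ once more, we have $|\tilde v|\le r$ and so
$G(\tilde v)=F(\tilde v)$. Thus $\tilde w$ solves \eqref{E:w} with the original
nonlinearity $F$. By uniqueness, $w=\tilde w$ on $[1,T)$, and \eqref{E:dollard}
gives
\[
u(t,x)=t^{-\frac12}e^{\frac{ix^2}{2t}-i\frac\pi4}\,\tilde v\Big(t,\frac xt\Big)
\qquad(1\le t<T).
\]
In particular $\|u(t)\|_{L^\infty}\lesssim\eps t^{-1/2}$ on $[1,T)$, so
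$T=\infty$ by Lemma \ref{L:local}. The bounds \eqref{E:bounds} follow for
$t\ge1$ from this estimate and \eqref{E:energy}, and for $0\le t\le1$ from Lemma
\ref{L:local}. The first estimate in \eqref{E:final} is \eqref{E:asgen}.

Inserting \eqref{E:explicit} into \eqref{E:asgen} gives \eqref{E:as1} and
\eqref{E:as2}. The functions $W_1,W_2$ are measurable and $O(\eps)$ because
$\psi$ is. Since the coefficients are real, $\ol{u(-t)}$ solves \eqref{E:sys}
with conjugated data. This gives the assertions for negative times.
\end{proof}

\section{Proof of Theorem \ref{T:gen}}

Lemmas \ref{L:free} and \ref{L:local}, equation \eqref{E:w} and Proposition
\ref{P:key} do not depend on the number of components. They use only that $F$ is
a cubic polynomial satisfying \eqref{E:gauge}. In the proof of Theorem
\ref{T:main}, everything before the last paragraph uses Lemma \ref{L:ode} only
through \eqref{E:stable}, which is now a hypothesis. That part of the proof,
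with $\C^N$ in place of $\C^2$, gives global existence for $t\ge0$, the bounds
\eqref{E:bounds}, and \eqref{E:asgen}. \qed

\end{document}
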